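\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}

\begin{document}

\title{Comagnetometer Limits on the Complete Lorentz Violating $c_{\mu\nu}$ Tensor of the Proton}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive new limits on the nine parameters of the standard model extension (SME) that make the proton kinetic energy depend on orientation and velocity. Five of them have so far been best determined in the laboratory by a $^{133}$Cs fountain clock. We show that the published results of the Princeton $^{21}$Ne comagnetometer, until now used for the other four, constrain all nine. The additional information comes from the orbital velocity of the Earth, the scatter of the daily fits, and the gyroscopic calibration signal. With the parameters taken in groups, we improve those five limits by about three to four orders of magnitude. With all nine free at once, we improve every limit of the latest Cs analysis, by factors from about 50 to 1400. The results rest on published nuclear matrix elements and on three stated assumptions about the run, and hold for the least favorable schedule that these allow.
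\end{abstract}

\maketitle

Lorentz invariance (LI) requires that the energy levels of an isolated nucleus depend neither on how it is oriented nor on how fast it moves. Since the experiments of Hughes and Drever \cite{HD} this has been among the most precisely verified consequences of relativity. Interest in verifying it further comes from the possibility that LI is broken at the Planck scale \cite{KS}.

Such tests are compared within the Standard Model Extension (SME) \cite{CK,KL,Tables}. There the kinetic energy of each fermion is modified by a symmetric traceless tensor $c_{\mu\nu}$ with nine components. Wolf {\it et al.} \cite{Wolf} bounded eight proton components with a Cs fountain, treating the five spatial ones and the three $\tilde c_{TJ}$ as separate groups. Pihan-Le Bars {\it et al.} \cite{PLB} later fitted all nine to the same data at once. Meanwhile Smiciklas {\it et al.} \cite{Ne} measured four spatial components for the neutron with a $^{21}$Ne-Rb-K comagnetometer. That result has been extended to the proton and the photon \cite{Flambaum,Brown} and to nonminimal operators \cite{KV}. For the proton $\tilde c_Q$, $\tilde c_{TJ}$ and $\tilde c_{TT}$, the Cs limits remain, to our knowledge, the best from any laboratory. They are listed in tab.~\ref{old}. Cosmic rays reach $10^{-23}$ on isotropic differences of limiting speeds \cite{CR}, but those bounds are one-sided and depend on the nature of the primaries. They are complementary to the two-sided limits considered here.

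In this work we obtain all nine components from the numbers printed in \cite{Ne}. We report no new measurement and have not used the raw data. We borrow three ideas: the annual modulation of sidereal amplitudes \cite{Cane}, the sensitivity to $c_{TT}$ at second order in the boost \cite{Hohensee,PLB}, and the comparison of a constant signal with that of the Earth's rotation \cite{Heckel}. Closest in spirit is the recent use of higher order boosts to reinterpret published sidereal limits on the spin-coupled SME parameters \cite{Basson}. The special case of a tensor isotropic in the frame of the microwave background was already noted in \cite{Ne}. Our main new step is to show that a rescaled error bar limits the slope and the curvature of a signal over the run. This separates the nine parameters even though we know neither the dates nor the number of the measurements.

\begin{table}
\caption{\label{old}Previous limits (GeV) on the proton parameters, taken as the modulus of the central value plus two standard deviations. The approximate factor gained in this work is in bold. ``Grouped'' limits set the parameters outside one group to zero. For $\tilde c_Q$ and $\tilde c_{TT}$ we use the value of \cite{PLB} in both columns.}
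\begin{ruledtabular}
\begin{tabular}{cccccc}
 & Grouped & Ref. & Gain & All nine \cite{PLB} & Gain\\
\hline
$\tilde c_Q$ & $4.5\times10^{-22}$ & \cite{PLB} & {\bf 3000} & $4.5\times10^{-22}$ & {\bf 1400}\\
$\tilde c_-$ & $\sim10^{-28}$ & \cite{Ne,Brown} & - & $1.9\times10^{-23}$ & {\bf 340}\\
$\tilde c_X$ & $\sim10^{-28}$ & \cite{Ne,Brown} & - & $1.2\times10^{-23}$ & {\bf 170}\\
$\tilde c_Y$ & $\sim10^{-28}$ & \cite{Ne,Brown} & - & $4.0\times10^{-24}$ & {\bf 57}\\
$\tilde c_Z$ & $\sim10^{-28}$ & \cite{Ne,Brown} & - & $8.8\times10^{-24}$ & {\bf 150}\\
$\tilde c_{TX}$ & $8.7\times10^{-21}$ & \cite{Wolf} & {\bf 5400} & $1.3\times10^{-19}$ & {\bf 170}\\
$\tilde c_{TY}$ & $6.2\times10^{-21}$ & \cite{Wolf} & {\bf 3800} & $1.3\times10^{-19}$ & {\bf 170}\\
$\tilde c_{TZ}$ & $4.4\times10^{-21}$ & \cite{Wolf} & {\bf 900} & $8.1\times10^{-20}$ & {\bf 150}\\
$\tilde c_{TT}$ & $1.5\times10^{-15}$ & \cite{PLB} & {\bf 38000} & $1.5\times10^{-15}$ & {\bf 500}\\
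\end{tabular}
\end{ruledtabular}
\end{table}

In the experiment of \cite{Ne}, located at colatitude $\chi=49.6^\circ$, $^{21}$Ne nuclei of spin $3/2$ are polarized vertically. The comagnetometer responds to anomalous couplings along a horizontal axis, which is reversed every 22~s in the north-south (NS) or east-west (EW) direction. We set $c=1$ and take all SME parameters other than the nucleon $c_{\mu\nu}$ to vanish. (Unlike the Cs observable, the comagnetometer also responds to vector spin couplings.) Each nucleon, of mass $m$, then acquires the energy $-c_{jk}p_jp_k/m$ \cite{KL}. With $x$ pointing south, $y$ east and $z$ up, the two signals are \cite{Ne}
\begin{equation}
\label{lab}
S_{\rm NS}=-2mc_{xz}/\kappa,\qquad S_{\rm EW}=2mc_{yz}/\kappa,
\end{equation}
where $\kappa$ converts an equivalent magnetic field to an energy. Its sign plays no role below.

By the Wigner-Eckart theorem the nucleus enters only through $M_pc^p_{jk}+M_nc^n_{jk}$. Here $M_w$ is the expectation value of $\sum(2p_z^2-p_x^2-p_y^2)$ for species $w$ in the stretched state. The conversion of $7.1\times10^{-29}$ per fT in \cite{Ne} uses the Schmidt values $M_p=0$ and $M_n=-4m$~MeV. We use instead $M_p=3(1)m$~MeV and $M_n=5(2)m$~MeV, on which the shell model and mean field calculations of \cite{Brown} agree. Then (\ref{lab}) holds for $c=c^p+\frac53c^n$, with
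\begin{equation}
\label{kappa}
|\kappa|=\tfrac43\,m\times7.1\times10^{-29}/{\rm fT}=8.9\times10^{-29}~{\rm GeV/fT}.
\end{equation}
We express all parameters in fT until the final results.

The parameters in the Sun-centered frame are \cite{Tables} $\tilde c_Q=m(c_{XX}+c_{YY}-2c_{ZZ})$, $\tilde c_-=m(c_{XX}-c_{YY})$, $\tilde c_X=2mc_{YZ}$ and its cyclic permutations, $\tilde c_{TJ}=2mc_{TJ}$, and $\tilde c_{TT}=mc_{TT}$. We abbreviate
\begin{gather}
F=\tilde c_Y+i\tilde c_X,\qquad G=\tilde c_-+i\tilde c_Z,\nonumber\\
t_J=\tilde c_{TJ},\qquad t=t_X+it_Y,\qquad k=\tfrac43\tilde c_{TT}.
\end{gather}
Adding a multiple of the metric to $c_{\mu\nu}$ leaves (\ref{lab}) unchanged. We use this to remove the spatial trace, which turns $mc_{TT}$ into $k$. In a lab moving with velocity ${\bm v}$, an axis ${\bm n}$ is the four-vector $({\bm v}\cdot{\bm n},{\bm n})$ up to corrections of relative order $v^2$. The lab therefore sees the spatial tensor
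\begin{equation}
\label{boost}
mc'_{JK}=mc_{JK}+\tfrac12(v_Jt_K+t_Jv_K)+kv_Jv_K ,
\end{equation}
each term being accurate to about $10^{-8}$ of its size.

Let $\phi$ be the local sidereal angle, so that $\hat{\bm z}=(\sin\chi\cos\phi,\sin\chi\sin\phi,\cos\chi)$ and $\hat{\bm y}=(-\sin\phi,\cos\phi,0)$. The velocity is ${\bm v}={\bm\beta}+\beta_L\hat{\bm y}$, with ${\bm\beta}$ the orbital velocity and $\beta_L=1.18\times10^{-6}$. Contracting (\ref{boost}) with the lab axes gives
\begin{align}
S_{\rm NS}={}&-\cos2\chi\,{\rm Re}(F'e^{-i\phi})\nonumber\\
&-\tfrac12\sin2\chi\,[Q'+{\rm Re}(G'e^{-2i\phi})],\nonumber\\
S_{\rm EW}={}&\cos\chi\,{\rm Im}(F'e^{-i\phi})+\sin\chi\,{\rm Im}(G'e^{-2i\phi}),
\label{model}
\end{align}
apart from a $\phi$-independent term in $S_{\rm EW}$ that we do not use. The amplitudes $Q'$, $F'$ and $G'$ are given in tab.~\ref{amp}, together with the published measurements. The analysis of \cite{Ne} corresponds to setting ${\bm v}=0$ and leaving out $Q'$.

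\begin{table*}
\caption{\label{amp}Amplitudes in (\ref{model}), with $b=\beta_X+i\beta_Y$. In the EW channel $\epsilon=\beta_L\tan\chi=1.4\times10^{-6}$, and in the NS channel $\epsilon=0$. The measured values (fT) are from tab.~I of \cite{Ne}. The EW values carry statistical and systematic uncertainties in that order, and the values combined from both channels carry total uncertainties.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Amplitude & Expression & Part & EW & Combined\\
\hline
$Q'$ & $\tilde c_Q+{\rm Re}(tb^*)-2t_Z\beta_Z+k(|b|^2-2\beta_Z^2)$ & & & see (\ref{Q})\\
$F'$ & $F+t_Zb+(\beta_Z+i\epsilon)(t+2kb)$ & Re & $-0.42(0.36)(0.33)$ & $-0.39(0.48)$\\
 & & Im & $0.75(0.39)(0.50)$ & $0.67(0.62)$\\
$G'$ & $G+tb+kb^2$ & Re & $0.04(0.19)(0.20)$ & $0.20(0.24)$\\
 & & Im & $-0.23(0.19)(0.13)$ & $-0.17(0.20)$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

We need two properties of the orbit. First, it lies in a plane inclined by $\eta=23.44^\circ$, so that $\beta_Z=\beta_Y\tan\eta$. Hence
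\begin{equation}
\label{plane}
|b|\geq|{\bm\beta}|\cos\eta,\qquad|\beta_Z|\leq|{\bm\beta}|\sin\eta\leq|b|\tan\eta,
\end{equation}
and the same holds for averages and differences of orbital velocities. Second, the Kepler velocity moves on a circle,
\begin{equation}
\label{kepler}
{\bm\beta}=\beta_0({\bm u}+e{\bm u}_0),\quad\beta_0=9.937\times10^{-5},\quad e=0.0167.
\end{equation}
Here ${\bm u}_0$ is a fixed unit vector, and the unit vector ${\bm u}$ turns by between $0.95^\circ$ and $1.02^\circ$ per sidereal day.

According to \cite{Ne}, the amplitudes were fitted day by day over three months. The statistical errors of the averages were enlarged to account for a reduced chi-square of 2 to 4. We make this description quantitative with two assumptions.

(A) The data in each channel span $L$ sidereal days, with $76\leq L\leq107$ (2.5 to 3.5 months). Each daily fit measures $F'$ and $G'$ at its mid-time. The four combined values, which come from the same fits, are time averages with common non-negative weights.

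(B) The EW channel has $N\geq10$ fits, at least one day apart. Its quoted statistical errors are those of the weighted means, multiplied by the square root of the reduced chi-square. The first, median and last fits each have a normalized weight of at least $1/(4N)$, that is, an error bar at most twice the typical one.

Assumption (B) is used only when all nine parameters are free. Nothing is assumed about the season of the run or about gaps in it.

The main systematic issue is the calibration. The rotation of the Earth produces a constant NS signal $B_\oplus=2630$~fT, which $Q'$ changes to $gB_\oplus$. By (\ref{model}),
\begin{equation}
\label{g}
|g-1|=\frac{|Q'|\sin2\chi}{2B_\oplus}=\frac{|Q'|}{5330~{\rm fT}}.
\end{equation}
In \cite{Ne} the constant signal was used to correct the magnetic calibration of the instrument, and the correction was 10\%. This agreement is a measurement of $g$. As no uncertainty is quoted for the magnetic calibration, we allow three times the observed discrepancy.

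(C) The constant NS signal satisfies $|g-1|\leq0.3$.

A larger value would require a calibration error that happens to hide most of the Lorentz violating signal. From (\ref{g}),
\begin{equation}
\label{Q}
|Q'|\leq1600~{\rm fT}.
\end{equation}
The correction also means that the true amplitudes are $g$ times the published ones, which we take into account below.

We first determine the parameters in groups, as in \cite{Wolf}. We bound each measured quantity by its modulus plus two standard deviations, adding the errors of real and imaginary parts in quadrature. With an overbar for the average over the run, tab.~\ref{amp} gives $|\overline{F'}|\leq2.35$~fT and $|\overline{G'}|\leq0.89$~fT.

If only the five spatial parameters are present, then $Q'=\tilde c_Q$ and (\ref{Q}) is the required limit. When $\tilde c_Q$ alone is present, it can be checked without (C). The standard $Z$ axis is the Earth's axis in the year 2000 \cite{Tables}. The true axis precesses toward $X$ by $20.0''$ per year, with a nutation below $8''$ in that direction. For a run after the start of 2010 (the experiment succeeded that of \cite{He}) the tilt toward $X$ is $\theta\geq9.3\times10^{-4}$. Rotating the tensor $\frac16\tilde c_Q\,{\rm diag}(1,1,-2)$ by this angle gives ${\rm Re}\,F'=\theta\tilde c_Q$. The published value is at most $1.35$~fT in modulus, so
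\begin{equation}
\label{prec}
\theta|\tilde c_Q|\leq1.35~{\rm fT}\,\left(1+|\tilde c_Q|/5330~{\rm fT}\right).
\end{equation}
Thus $|\tilde c_Q|\leq2000$~fT, close to (\ref{Q}) and independent of the magnetic calibration.

Next let only the three $t_J$ be present. By (A), ${\bm u}$ stays within $54.6^\circ$ of a fixed direction. Projecting (\ref{kepler}) on that direction and using (\ref{plane}), we have for any weights
\begin{equation}
|\bar b|\geq\beta_0(\cos54.6^\circ-e)\cos\eta>5.1\times10^{-5}.
\end{equation}
From tab.~\ref{amp}, $\overline{G'}=t\bar b$ and $|\overline{F'}-t_Z\bar b|\leq(|\bar\beta_Z|+\epsilon)|t|$. Therefore
\begin{align}
|t|&=|\overline{G'}|/|\bar b|\leq1.75\times10^4~{\rm fT},\nonumber\\
|t_Z|&\leq\frac{|\overline{F'}|+\epsilon|t|}{|\bar b|}+|t|\tan\eta\leq5.5\times10^4~{\rm fT}.
\label{tgroup}
\end{align}

If only $k$ is present, a single amplitude can average to zero at an unfavorable season. One combination cannot. With $\lambda=(1+\cos^2\eta)/\sin2\eta=2.523$, the relation $\beta_Z=\beta_Y\tan\eta$ gives
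\begin{equation}
\label{iso}
{\rm Re}\,G'+\lambda\,{\rm Im}\,F'=k\left(|{\bm\beta}|^2+2\lambda\epsilon\beta_X\right).
\end{equation}
The bracket exceeds $8.8\times10^{-9}$ on every day of the year. The measured average of the left side is $1.89(1.58)$~fT, so $|k|\leq5.8\times10^8$~fT. In this case and in (\ref{tgroup}), the bounds give $|Q'|<10|g|$~fT. By (\ref{g}) we then have $g=1$ to 0.2\%, and (C) is not needed.

We now let all nine parameters vary. Five averages cannot determine them, since the spatial parameters can cancel the mean effect of the others. The cancellation cannot last, however, because the velocity changes, and any drift enlarges the rescaled error bars. We work with the published calibration and restore $g$ at the end.

Consider one real EW amplitude, with daily values $y_i$, normalized weights $w_i$ and quoted statistical error $\sigma$. The rescaling in (B) means that
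\begin{equation}
\sum_i w_i(y_i-\bar y)^2=(N-1)\sigma^2 ,
\end{equation}
and that the rescaled variance of $y_i$ is $\sigma^2/w_i$. From now on $i=1,2,3$ labels the first, median and last fits. For these, (B) gives $\sum_i(y_i-\bar y)^2\leq4N(N-1)\sigma^2$, and each variance is at most $4N\sigma^2$. Adding real and imaginary parts, both statements hold for the complex amplitudes, with $\sigma_F\leq0.54$~fT and $\sigma_G\leq0.27$~fT.

Write the measured second harmonic as $y_i=G'_i+\xi_i$, where $\xi_i$ is noise. Let $a_i$ be fixed complex numbers with $\|a\|^2=\sum|a_i|^2$. The Cauchy-Schwarz inequality bounds $|\sum a_i(y_i-\bar y)|$ by $2\sqrt{N(N-1)}\,\sigma_G\|a\|$. For independent daily errors the rms value of $\sum a_i\xi_i$ is at most $2\sqrt N\sigma_G\|a\|$, and we allow three times this. Since $\sqrt{N(N-1)}\leq N-\frac12$ and $3\sqrt N\leq\frac38N+6$,
\begin{equation}
\label{drift}
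\Big|\sum_{i=1}^3a_i(G'_i-\bar y)\Big|\leq\tfrac{11}{4}(N+4)\,\sigma_G\|a\| ,
\end{equation}
and likewise for $F'$. We use (\ref{drift}) five times, and for Gaussian noise each use fails with probability below 0.3\%. The total errors in tab.~\ref{amp} are up to about 1.5 times the statistical ones. If the daily errors are enlarged in that ratio, the allowance is still about two standard deviations.

The amplitude $G'$ is a quadratic polynomial in $b$, so $k$ is its second divided difference,
\begin{equation}
\label{dd}
k=\sum_{i=1}^3\frac{G'_i-\bar y}{\prod_{j\neq i}(b_i-b_j)} .
\end{equation}
For fits separated by $D\leq107$ days, (\ref{plane}), (\ref{kepler}) and the concavity of the sine give
\begin{equation}
\label{chord}
|b_i-b_j|\geq2\beta_0\cos\eta\,\sin(0.475^\circ D)\geq hD,
\end{equation}
with $h=1.32\times10^{-6}$. Let the median fit divide the run into $p$ and $q=L-p$ days. Both are at least $n=\lfloor(N-1)/2\rfloor$, where $4\leq n\leq L/2$ and $N\leq2n+2$. The coefficients in (\ref{dd}) then satisfy
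\begin{equation}
\|a\|\leq\frac{\sqrt{p^2+q^2+L^2}}{h^2pqL}\leq\frac{\sqrt2}{h^2n(L-n)},
\end{equation}
and (\ref{drift}) yields
\begin{equation}
|k|\leq\frac{11\sigma_G}{\sqrt2\,h^2}\,\frac{n+3}{n(L-n)} .
\end{equation}
The last factor equals $3/(nL)+(1+3/L)/(L-n)$. It is convex in $n$, so it is largest at $n=4$ or $n=L/2$. Its values there, $7/(4L-16)$ and $(2L+12)/L^2$, are below $0.0284$ for $L\geq76$. Hence
\begin{equation}
\label{kall}
|k|\leq3.43\times10^{10}~{\rm fT}.
\end{equation}
The unknown $N$ has dropped out. A larger $N$ allows more scatter for a given error bar, but it also forces the median fit away from the ends of the run.

The other parameters follow from the first and last fits. Let $s=(b_1+b_3)/2$ and $d=(b_3-b_1)/2$, and define $s_Z$ and $d_Z$ from $\beta_Z$ in the same way. With $\tau=t+2ks$ and $\tau_Z=t_Z+2ks_Z$, tab.~\ref{amp} gives
\begin{align}
G'_3-G'_1&=2\tau d,\nonumber\\
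F'_3-F'_1&=2(\tau_Z+2i\epsilon k)d+2\tau d_Z .
\end{align}
We divide by $2d$ and take the real part of the second equation, which removes $\epsilon k$. We then use (\ref{drift}) with $\|a\|=\sqrt2$, together with $|2d|\geq hL$ and $N\leq L+1$:
\begin{align}
|\tau|&\leq4.15\,\sigma_G/h\leq8.5\times10^5~{\rm fT},\nonumber\\
|\tau_Z|&\leq4.15\,\sigma_F/h+|\tau|\tan\eta\leq2.07\times10^6~{\rm fT}.
\end{align}
Between the two fits ${\bm u}$ turns by at least $72.2^\circ$. So $|s|\leq\beta_0(\cos36.1^\circ+e)\leq8.2\times10^{-5}$ and $|s_Z|\leq3.27\times10^{-5}$, and with (\ref{kall})
\begin{equation}
\label{tall}
|t|\leq6.5\times10^6~{\rm fT},\qquad|t_Z|\leq4.4\times10^6~{\rm fT}.
\end{equation}
The half-sums of the same two fits give
\begin{align}
G={}&\tfrac12(G'_1+G'_3)-\tau s+kb_1b_3,\nonumber\\
F={}&\tfrac12(F'_1+F'_3)-\tau_Zs-(s_Z+i\epsilon)\tau\nonumber\\
&+k(b_1\beta_{Z3}+b_3\beta_{Z1}).
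\end{align}
We bound the first terms by (\ref{drift}), with $\|a\|=1/\sqrt2$, $N\leq108$ and the EW means of tab.~\ref{amp}. For the last terms we use $|{\bm\beta}|\leq\beta_0(1+e)$. Term by term,
\begin{align}
|G|&\leq(60+70+351)~{\rm fT}=481~{\rm fT},\nonumber\\
|F|&\leq(119+170+28+279)~{\rm fT}=596~{\rm fT}.
\label{FG}
\end{align}
Finally, on any day,
\begin{equation}
\label{Qall}
|\tilde c_Q-Q'|\leq|{\bm\beta}|\left(|t|+2|t_Z|\sin\eta\right)+|k||{\bm\beta}|^2\leq1370~{\rm fT}.
\end{equation}

We multiply (\ref{kall}), (\ref{tall}), (\ref{FG}) and (\ref{Qall}) by $g\leq1.3$, add (\ref{Q}) to the last of them, and convert with (\ref{kappa}). Apart from (\ref{prec}) we have used the Earth's axis at the time of the run. Rotating to the standard frame changes these limits, and the grouped ones, by less than 1\%. Both sets are given in tab.~\ref{results}.

\begin{table}
\caption{\label{results}Upper limits (GeV) on the moduli of $\tilde c^{\,p}+\frac53\tilde c^{\,n}$. They are proton limits if $c^n=0$, and become neutron limits on multiplication by $3/5$ if $c^p=0$. The groups are the five spatial parameters, the three $\tilde c_{TJ}$, and $\tilde c_{TT}$. The last column assumes (A), (B) and (C).}
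\begin{ruledtabular}
\begin{tabular}{cccc}
Parameter & Grouped & Assumes & All nine\\
\hline
$\tilde c_Q$ & $1.5\times10^{-25}$ & (C) & $3.1\times10^{-25}$\\
$\tilde c_-$, $\tilde c_Z$ & as in \cite{Ne,Brown} & & $5.6\times10^{-26}$\\
$\tilde c_X$, $\tilde c_Y$ & as in \cite{Ne,Brown} & & $7.0\times10^{-26}$\\
$\tilde c_{TX}$, $\tilde c_{TY}$ & $1.6\times10^{-24}$ & (A) & $7.6\times10^{-22}$\\
$\tilde c_{TZ}$ & $4.9\times10^{-24}$ & (A) & $5.2\times10^{-22}$\\
$\tilde c_{TT}$ & $3.9\times10^{-20}$ & (A) & $3.0\times10^{-18}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

We have not been able to check (A)--(C) against the original records, but the improvement leaves a wide margin. If the three error bars in (B) are $r$ times the typical one, the last column grows by at most $r/2$. Even for $r=20$, each of its entries is at least five times smaller than that of \cite{PLB}. All proton limits scale as $1/M_p$, so the lower end of the range in \cite{Brown} would weaken them by a factor 1.5. The Cs limits in tab.~\ref{old} depend on a nuclear model too. They use the Schmidt value $|M_p|\approx6m$~MeV, whereas \cite{Brown} finds the Cs moment compatible with zero and suggests a nominal $1m$~MeV.

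In conclusion, the published $^{21}$Ne results constrain the whole proton $c_{\mu\nu}$ tensor and are consistent with LI. Taken in groups, the five parameters for which the Cs fountain was still the reference are improved by about three to four orders of magnitude. When arbitrary cancellations among the nine are allowed, all nine limits improve on those of \cite{PLB} by factors of more than 50. They are also tighter than the eight grouped limits of \cite{Wolf}.

A direct fit of tab.~\ref{amp} to the dated daily amplitudes would replace (A) and (B), and would give central values and correlations. It should also tighten the last column of tab.~\ref{results}, for which we used only three fits and took the worst case at each step. Data covering a full year would separate the $\tilde c_{TJ}$ and $\tilde c_{TT}$ by their annual and semiannual signatures. The $^{21}$Ne comagnetometer operated at the South Pole \cite{Pole}, where the gyroscopic background is absent, is well suited to such a fit. The constant signal of $\tilde c_Q$ also vanishes there, but by (\ref{prec}) that parameter remains accessible through runs several years apart.

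\end{document}
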